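\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\mathbf p}
\newcommand{\cL}{\mathcal L}
\numberwithin{equation}{section}

\title[Boundary regularity of the eigenfunction]{Boundary regularity for the first eigenfunction\\ of the complex Monge-Amp\`ere operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first Dirichlet eigenfunction of the complex Monge-Amp\`ere operator on a smooth strongly pseudoconvex domain of $\C^n$ is $C^\infty$ up to the boundary outside a compact subset of the boundary of Hausdorff dimension at most $2n-1-\frac2{n+2}$. The best regularity known so far was $C^{1,1}$.

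The proof rests on a pointwise criterion: a first order expansion of the normal derivative at one boundary point, with a remainder of the critical order, forces smoothness near that point.

Finally we show that the exceptional set is empty for all strongly convex domains of $\C^2$ with constant density and, in every dimension, for data close to a ball with constant density.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n\ge2$, the domain $\Omega\Subset\C^n$ is smooth and strongly pseudoconvex, and $f$ is a smooth positive function on $\bar\Omega$. We are interested in the behaviour at the boundary of the plurisubharmonic solution of the eigenvalue problem
\begin{equation}\label{eq:EVP}
\left\lbrace
\begin{array}{lcl}
(dd^cu)^n=(-\lambda u)^nf^n\omega^n & \text{in} & \Omega,\\
u=0 & \text{on} & \partial\Omega,\\
\Vert u\Vert_{C^0(\bar\Omega)}=1, & &
\end{array}\right.
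\end{equation}
where $\lambda>0$, $dd^c=i\ddb$ and $\omega=dd^c|\zeta|^2$.

P. Badiane and A. Zeriahi \cite{BZ23} proved that \eqref{eq:EVP} has a unique solution $(\lambda_1,u_1)$, and that $u_1$ is smooth in $\Omega$ with bounded Laplacian. They asked whether $u_1\in C^{1,1}(\bar\Omega)$. J. Chu, Y. Liu and N. McCleerey \cite{CLM} gave a positive answer and raised the question of higher regularity at the boundary, where the equation degenerates.

For the real Monge-Amp\`ere operator, the eigenfunction of P.L. Lions \cite{Lions} is smooth up to the boundary. This is due to J. Hong, G. Huang and W. Wang \cite{HHW11} in the plane, and to N.Q. Le and O. Savin \cite{LS17}, after \cite{Sav14}, in all dimensions. The latter works use the geometry of sections of convex functions, which is not available here. G. Qiu and J. Yan \cite{QY26} recently treated the real $k$-Hessian eigenfunctions on uniformly convex domains of $\R^N$ for $2\le k<N$, by showing that the equation stays uniformly elliptic. This cannot happen for \eqref{eq:EVP}.

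\smallskip

We call a point $P\in\partial\Omega$ \emph{regular} if $u_1$ is $C^\infty$ in a neighbourhood of $P$ in $\bar\Omega$. The other boundary points form a compact set $\Sigma=\Sigma(\Omega,f)$. We also set
$$
\sigma_P(\ell):=\inf_L\ \sup_{\partial\Omega\cap B(P,\ell)}\big|\,|\nabla u_1|-L\,\big|,
$$
where $L$ runs over the real affine functions which are constant in the direction normal to $\partial\Omega$ at $P$. Our first main result needs no hypothesis beyond those of \cite{BZ23}.

\begin{theorem}\label{thm1}
The set $\Sigma$ has finite Hausdorff measure of dimension $2n-1-\frac{2}{n+2}$. In particular $u_1$ is $C^\infty$ up to the boundary along an open subset of $\partial\Omega$ of full surface measure.

Moreover, for $P\in\partial\Omega$ the following properties are equivalent:
\begin{enumerate}
\item $P$ is regular;
\item $D^2u_1(\zeta)$ has a limit as $\Omega\ni\zeta\to P$;
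\item $\sigma_P(\ell)=o\big(\ell^{1+\frac n{n+2}}\big)$ as $\ell\to0$.
\end{enumerate}
\end{theorem}

Our second main result gives smoothness on the whole of $\bar\Omega$.

\begin{theorem}\label{thm2}
We have $u_1\in C^\infty(\bar\Omega)$ in each of the following cases:
\begin{enumerate}
\item $n=2$, $\Omega$ is strongly convex and $f$ is constant;
\item $(\Omega,f)$ is sufficiently close in the $C^\infty$ topology to a pair for which $\Sigma=\emptyset$, for instance to a ball with a constant density.
\end{enumerate}
\end{theorem}

The full analogue of the theorem of Le and Savin would say that $\Sigma$ is always empty. We have not been able to prove or to disprove this.

\smallskip

Let us describe the method. In suitable coordinates $(w,z)\in\C\times\C^{n-1}$, the natural boxes for the equation at a boundary point have size $r$ in $w$ and $r^{1+n/2}$ in $z$. They must follow a holomorphic disc along which $dd^cu_1$ degenerates, and the $C^{1,1}$ estimate does not provide such a disc. We construct it by successive approximation, starting from much wider boxes. In these the linearized operator is only the Laplacian in $w$, and the missing ellipticity is replaced by a one-sided Hessian estimate and the Hopf lemma.

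\smallskip

Section 2 collects the tools. In Section 3 we prove that flatness in one natural box implies smoothness. In Section 4 we show how to reach such a box, prove Theorem \ref{thm1} and, as an application, the second case of Theorem \ref{thm2}. The first case is proved in Section 5.

\section{Preliminaries}

We write $\ddb v$ for the matrix $(v_{j\bar k})$, $\MA(v)=\det\ddb v$, and $D^2v$ for the real Hessian. We use freely the comparison principle \cite{BT76} and Minkowski's inequality, which says that $\det^{1/n}$ is superadditive on nonnegative Hermitian matrices. We fix a smooth defining function $\rho$ of $\Omega$ with $\ddb\rho\ge I$.

\subsection{The first eigenfunction}
Recall that the Cegrell class $\mathcal E^1(\Omega)$ contains all continuous plurisubharmonic functions with zero boundary values and finite Monge-Amp\`ere mass.

\begin{theorem}\label{thm:known}
The solution $(\lambda_1,u_1)$ of \eqref{eq:EVP} has the following properties.
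\begin{enumerate}
\item \cite[Theorem 1.1]{CLM} $u_1\in C^\infty(\Omega)\cap C^{1,1}(\bar\Omega)$.
\item \cite{BZ23} $\lambda_1^n$ is the minimum of $\int(-\phi)(dd^c\phi)^n/\int(-\phi)^{n+1}f^n\omega^n$ over $\mathcal E^1(\Omega)\setminus\{0\}$. Every $\phi\in\mathcal E^1(\Omega)$ with $(dd^c\phi)^n=(-\lambda_1\phi)^nf^n\omega^n$ is a multiple of $u_1$.
\item \cite{BZ23} $\sup_\Omega|\nabla u_1|\le C(1+\sup_{\partial\Omega}|\nabla u_1|)$, where $C$ depends only on $n$ and on $C^1$ bounds for $\rho$ and $\lambda_1f$.
\end{enumerate}
\end{theorem}

From now on $u=u_1$. By (1) and the Hopf lemma, $h:=u/\rho$ is positive and Lipschitz on $\bar\Omega$, and $\rho D^2h$ is bounded. On $\partial\Omega$ we have $du=h\,d\rho$.

\subsection{Normal coordinates}
We write $\zeta=(w,z)\in\C\times\C^{n-1}$ and $w=x+iy$. Let $P\in\partial\Omega$. In suitable affine coordinates centred at $P$, the boundary is a graph $2x=|z|^2+\re q(iy,z)+O(|\zeta|^3)$, where $q$ is a holomorphic quadratic form. We absorb $q$ in $w$, apply a dilation $(w,z)\mapsto(t^2w,tz)$ and multiply $u$ by a positive constant. Then $\Omega=\{\rho_P<0\}$ near $0$, and
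\begin{equation}\label{eq:normal}
\begin{gathered}
\rho_P=-2x+|z|^2+O(|\zeta|^3),\qquad u=h_P\,\rho_P,\quad h_P(0)=1,\\
\MA(u)=F\cdot(-u)^n,\quad F(0)=1.
\end{gathered}
\end{equation}
Here $\rho_P$ and $F$ are smooth, and $h_P$ is a smooth positive multiple of $h$. These \emph{normal coordinates} can be chosen to depend smoothly on $P$ locally, and all bounds are uniform in $P$. Since $h$ is Lipschitz, for small $\ell$ there is an affine function $L(y,z)$ with uniformly bounded gradient such that
\begin{equation}\label{eq:sigma}
|h_P-L|\le C\big(\sigma_P(C\ell)+\ell^2\big)\quad\text{on }\partial\Omega\cap\{|\zeta|\le\ell\}.
\end{equation}

\subsection{The small perturbation theorem of O. Savin}
Let $\mathcal F(M,t,\zeta)$ be nondecreasing in the real symmetric matrix $M$, with $\mathcal F(0,0,\zeta)=0$. Assume that $\mathcal F$ is $C^2$ and uniformly elliptic for $(M,t)$ near $0$. The theorem of \cite{Sav07} states that a viscosity solution of $\mathcal F(D^2v,v,\zeta)=0$ in a ball with $|v|\le c$ is bounded in $C^{2,\alpha}$ on the half ball. The constant $c>0$ and the bound depend only on $\alpha$, the ball and the constants in these assumptions. We use it in the following form (compare \cite{QY26}).

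\begin{lem}\label{lem:savin}
Let $V$ be smooth and strictly plurisubharmonic in an open set $G$. Let $U_k$ be smooth plurisubharmonic solutions of $\MA(U_k)=\Psi_k(\zeta,U_k)$, where $\Psi_k(\zeta,t)\to\MA(V)(\zeta)$ in $C^\infty_{loc}(G\times\R)$. If $U_k\to V$ locally uniformly, then $U_k\to V$ in $C^\infty_{loc}(G)$.
\end{lem}

\begin{proof}
On a ball $B\Subset G$, the implicit function theorem and Schauder theory give solutions $V_k$ of the same equations with $V_k\to V$ in $C^\infty(\bar B)$. Let $\det_+$ be the determinant on nonnegative matrices and $0$ on the others. Savin's theorem applies to $v=U_k-V_k$, which solves $\det_+(\ddb V_k+\ddb v)=\Psi_k(\zeta,V_k+v)$. We conclude by Schauder estimates and interpolation.
\end{proof}

\subsection{The model operator}
Set $\gamma:=1+n/2$, $c_n:=\frac1{(n+1)(n+2)}$ and, for $0\le\delta\le1$,
$$
V^\delta:=|z|^2+\delta c_n(2x)^{n+2},\qquad
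\cL_\delta:=\partial_w\partial_{\bar w}+\delta(2x)^n\sum_{i=1}^{n-1}\partial_{z_i}\partial_{\bar z_i}.
$$
Then $\MA(V^\delta)=\delta(2x)^n$, and $\cL_\delta$ is the linearization of $\MA$ at $V^\delta$. We give weight $1$ to $w$ and weight $\gamma$ to $z$, so that all weights lie in $\frac12\mathbb N$ and $\cL_\delta$ lowers the weight by $2$. Let
$$
Q_t:=\{|w|<t,\ |z|<t^\gamma\},\qquad Q_t^+:=Q_t\cap\{x\ge0\}.
$$
For polynomials $p(\zeta)$ and $g(y,z)$, the problem
\begin{equation}\label{eq:CK}
\cL_\delta q=p,\qquad q|_{x=0}=g,\qquad q_x|_{x=0}=0
\end{equation}
has a unique polynomial solution, found in each weight by recursion on the powers of $x$. An operator of the same type appears in the real case \cite{LS17}.

\begin{lem}\label{lem:linear}
Let $H\in C^0(Q_1^+)$ satisfy $\cL_1H=0$ for $x>0$ and $H=0$ for $x=0$. Then $\Vert H\Vert_{C^k(Q_t^+)}\le C(n,k,t)\sup|H|$ for all $k$ and all $t<1$.
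\end{lem}

\begin{proof}
Assume $|H|\le1$. For $A=A(n)$ large, the function
\begin{equation}\label{eq:barrier}
\beta=|y-y_0|^2+|z-z_0|^2+A(4x-x^2)
\end{equation}
satisfies $\cL_\delta\beta\le-2$ in $Q_1$. Comparison with $\pm C\beta$ gives $|H|\le Cx$ on $Q_t^+$. On a box $|w-w_0|<cx_0$, $|z-z_0|<cx_0^\gamma$ the equation is uniformly elliptic after rescaling, so $|\nabla H|\le Cx^{-\gamma}$. These two bounds give a H\"older estimate on $Q_t^+$ with exponent $1/(1+\gamma)$. The problem is invariant under translations in $(y,z)$. Applying the estimate repeatedly to difference quotients \cite[Lemma 5.6]{CC95}, we bound all derivatives in $(y,z)$. The equation then bounds the remaining ones.
\end{proof}

\section{A new regularity theorem}

We work in normal coordinates at $P$ and set $N:=4\gamma$. A \emph{frame} is a triple $\p=(a,b,c)$ of holomorphic polynomials in $w$. Here $a,b$ are $\C^{n-1}$-valued of degree at most $N$, $c$ is scalar of degree at most $2N$, and $a(0)=b(0)=0$, $c(0)=c'(0)=0$. We associate to it the function
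$$
u_\p:=-2x+\re\big(b(w)\cdot z+c(w)\big)+|z-a(w)|^2+c_n(2x)^{n+2}.
$$
Let $r$ be small and $r^\gamma\le\ell\le r^{3/4}$. We say that $u$ is \emph{$E$-flat at scale $(r,\ell)$} if there is a frame $\p$ such that
\begin{gather}
|a|,|b|\le r^{3/4},\quad|c|\le r^{3/2}\qquad\text{for }|w|\le r,\label{eq:size}\\
|u-u_\p|\le E\ell^2\qquad\text{on }\Omega\cap\{|w|<r,\ |z-a(w)|<\ell\}.\label{eq:flat}
\end{gather}

\begin{theorem}\label{thm:new}
There are $\e_*,r_*\in\,]0,1[$, depending only on $n$ and on bounds for the derivatives of $\rho_P$ and $F$, with the following property. If $u$ is $\e_*$-flat at $P$ at a scale $(r,r^\gamma)$ with $r\le r_*$, then $P$ is regular.
\end{theorem}

The proof is an improvement of flatness by compactness, in the manner of \cite{Sav07,DS11}. It is prepared in the next three subsections.

\subsection{A compactness lemma}

\begin{lem}\label{lem:compact}
Let $\delta\in\{0,1\}$, $0<E_k\to0$, and $D_k=Q_1\cap\{x\ge\f_k(y,z)\}$ with $\f_k\to0$ in $C^2$. Let $U_k\in C^1(D_k)$ be smooth and plurisubharmonic in the interior, let $V_k\to V^\delta$ in $C^2(\bar Q_1)$, and set $v_k=(U_k-V_k)/E_k$. Assume that
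\begin{enumerate}
\item $|v_k|\le1$ and $\MA(U_k)-\MA(V_k)=o(E_k)$ uniformly;
\item $v_k=g_k(y,z)$ on $\{x=\f_k\}$, and $g_k$ converges in $C^2$ to a polynomial $g$;
\item if $\delta=1$, then $U_k\to V^1$ in $C^2_{loc}(Q_1\cap\{x>0\})$; if $\delta=0$, then $D_z^2v_k\le o(1)$ uniformly.
\end{enumerate}
Then there are a subsequence and $H\in C^0(Q_1^+)$ such that $v_k(\zeta_k)\to H(\zeta)$ whenever $D_k\ni\zeta_k\to\zeta\in Q_1^+$. We have $\cL_\delta H=0$ for $x>0$, $H=g$ for $x=0$, and
\begin{equation}\label{eq:normalconv}
\partial_xv_k\big(\f_k(0,z),z\big)\to\partial_xH(0,z)\qquad\text{for }|z|<1.
\end{equation}
\end{lem}

For $\delta=0$ the equation means that $H(\cdot,z)$ is harmonic for each $z$.

\begin{proof}
{\bf Step 1: comparison.} Let $\psi_k$ be $C^2$ functions with $\ddb\psi_k$ uniformly bounded. By (1),
$$
\MA(V_k+E_k\psi_k)=\MA(U_k)+E_k\big(\cL_\delta\psi_k+o(1)\big).
$$
Fix $\eta>0$ and let $k$ be large. If $\cL_\delta\psi_k\le-\eta$, then $v_k-\psi_k$ has no interior local maximum, since at such a point $0\le\ddb U_k\le\ddb(V_k+E_k\psi_k)$. If $\cL_\delta\psi_k\ge\eta$, the matrix $\ddb(V_k+E_k\psi_k)$ has a positive $z$-block and its determinant exceeds $\MA(U_k)\ge0$. It is thus positive and cannot be $\le\ddb U_k$. So $v_k-\psi_k$ has no interior local minimum.

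\smallskip
{\bf Step 2: the boundary.} Let $\beta_k$ be the function \eqref{eq:barrier} with $x$ replaced by $x-\f_k$. Then $\cL_\delta\beta_k\le-1$ for large $k$. Comparing $v_k$ with $g_k\pm C\beta_k$, we get $|v_k-g_k|\le C_t(x-\f_k)$ on $D_k\cap Q_t$ for each $t<1$. It is therefore enough to prove convergence in $\{x>0\}$.

\smallskip
{\bf Step 3: the interior.} If $\delta=1$, then $v_k$ solves a linear equation with right hand side $o(1)$, whose coefficients converge locally uniformly to those of $\cL_1$. The Krylov-Safonov estimate gives a convergent subsequence. The limit is a viscosity solution, hence a classical one.

If $\delta=0$, the $v_k$ are bounded and uniformly semiconcave in $z$, hence locally uniformly Lipschitz in $z$. Fix $z_0$ and a disc $\Delta\Subset\{|w|<1,\,x>0\}$. Let $H_k$ be harmonic in $\Delta$ and equal to $v_k(\cdot,z_0)$ on $\partial\Delta$. On the product of $\Delta$ with a small ball around $z_0$, compare $v_k$ with
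$$
H_k(w)\pm\big(\Lambda|z-z_0|^2+\eta(2-|w|^2)\big),
$$
where $\Lambda=\Lambda(\eta)$ is large. Since $\ddb H_k=0$, Step 1 gives $|v_k(\cdot,z_0)-H_k|\le2\eta$ on $\Delta$ for large $k$. A diagonal argument yields a locally uniform limit, harmonic in $w$.

\smallskip
{\bf Step 4: proof of \eqref{eq:normalconv}.} Fix $z_0$ and take $y_0=0$ in $\beta_k$. Let $q$ solve \eqref{eq:CK} with $p=0$. Set $\tilde H=H$ if $\delta=1$, and $\tilde H=H(w,z_0)+q(w,z)-q(w,z_0)$ if $\delta=0$. By Lemma \ref{lem:linear} or by reflection, $\tilde H$ is smooth up to $x=0$. It solves $\cL_\delta\tilde H=0$ with boundary values $g$. The function
$$
\tilde H_k:=\tilde H(w-\f_k,z)+g_k-g
$$
equals $v_k$ on $\{x=\f_k\}$. In a fixed neighbourhood of $(0,z_0)$ it has bounded Hessian, $\cL_\delta\tilde H_k=o(1)$, and $|v_k-\tilde H_k|\le o(1)+C(1-\delta)|z-z_0|$. By Step 1, for $\Lambda=\Lambda(\eta)$ and large $k$ we have there
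$$
|v_k-\tilde H_k|\le\eta\beta_k+(1-\delta)\Lambda|z-z_0|^2.
$$
Hence $|\partial_x(v_k-\tilde H_k)|\le4A\eta$ at $(\f_k(0,z_0),z_0)$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Rescaling}
Assume that $u$ is $E$-flat at scale $(r,\ell)$ with $E\le1$. Set
$$
\delta:=r^{2\gamma}/\ell^2\le1,\qquad\Phi(w,z):=(rw,\,a(rw)+\ell z),
$$
$$
U:=\ell^{-2}\big(u+2x-\re(b\cdot z+c)\big)\circ\Phi.
$$
Then $U$ is plurisubharmonic and $U-V^\delta=\ell^{-2}(u-u_\p)\circ\Phi$. This difference is bounded by $E$ in $Q_1$, and it vanishes at $0$ together with its gradient.

\begin{lem}\label{lem:rescale}
The following hold, with constants depending only on $n$ and on bounds for $\rho_P$ and $F$.
\begin{enumerate}
\item In $Q_1$ we have $\Phi^{-1}(\Omega)=\{x>\f(y,z)\}$, with $\Vert\f\Vert_{C^2}\le Cr^{1/2}$.
\item $\MA(U)=\delta\,\Psi(\zeta,U)$, where $\Psi(\zeta,t)-(2x)^n$ and its derivatives are $O(r^{1/2})$ for $\zeta\in Q_1$ and bounded $t$.
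\item The boundary values $G(y,z)$ of $U-V^\delta$ satisfy $|D_z^2G|\le Cr^{1/2}$. Moreover $G$ is within $Cr$, in $C^2$ norm, of a polynomial of degree at most $C(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:size}, the polynomial map $\Phi$ and its derivatives are $O(r^{3/4})$ on $Q_2$, while $D_z\Phi$ is constant of norm $\ell$. Set $\tilde\rho=\rho_P\circ\Phi$ and $R=(\rho_P-u_\p)\circ\Phi$. Apart from the cubic remainder in \eqref{eq:normal}, $\rho_P-u_\p$ is affine in $z$. Hence for each $j$,
\begin{equation}\label{eq:R}
|D_w^jR|\le Cr^{3/2},\qquad|D_w^jD_zR|\le C\ell r^{3/4},\qquad|D_w^jD_z^2R|\le C\ell^2r^{3/4}.
\end{equation}
The function $\tilde\rho+2rx$ satisfies the same bounds, with $C\ell^2$ in the last one, and all its derivatives are $O(r^{3/2})$. The implicit function theorem gives (1), and also
\begin{equation}\label{eq:phi}
\f(0)=0,\quad\nabla\f(0)=0,\quad|D_z\f|\le C\ell r^{-1/4},\quad|D_z^2\f|\le C\ell^2/r.
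\end{equation}

The Jacobian of $\Phi$ is $r\ell^{n-1}$, so (2) holds with
$$
\Psi(\zeta,t)=(F\circ\Phi)\,\big(2x-r^{-1}\re(b\cdot z+c)\circ\Phi-\ell^2r^{-1}t\big)^n.
$$

Since $u=\rho_P=0$ on $\partial\Omega$, the function $\ell^2G$ is the restriction of $R$ to $\{x=\f\}$. The chain rule, \eqref{eq:R} and \eqref{eq:phi} give $|D_z^2G|\le Cr^{1/2}$. Finally replace $\rho_P$ by a Taylor polynomial of high degree and solve $x=(\tilde\rho+2rx)/2r$ by iteration, starting from $0$. Each iteration gains a factor $Cr^{1/2}$ in $C^2$. So $\f$ is within $Cr^{n+3}$ in $C^2$ of a polynomial of bounded degree. Now $\ell^2G$ is also the restriction of $-u_\p\circ\Phi$, a polynomial with bounded degree and coefficients, and $\ell^2\ge r^{n+2}$. This proves (3).
\end{proof}

Suppose now that we have a sequence of such data with $r_k^{1/2}=o(E_k)$. By (3) and the equivalence of norms on polynomials of bounded degree, a subsequence of $G_k/E_k$ converges in $C^2$ to a polynomial $g$ such that
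\begin{equation}\label{eq:g}
g\text{ is affine in }z,\qquad g(0)=0,\qquad\nabla g(0)=0.
\end{equation}
The degree and the coefficients of $g$ are bounded in terms of $n$.

\subsection{Improvement of flatness}
We first explain how a frame is corrected. Let $T$ be a real polynomial with coefficients bounded by $C(n)$. Assume that $T$ is affine in $z$, harmonic and of degree at most $N$ in $w$, and that $T(0)=0$, $\nabla T(0)=0$. Then
$$
T=\re\big((\tilde b-2\overline{\tilde a})\cdot z+\tilde c\big)
$$
for a unique frame $(\tilde a,\tilde b,\tilde c)$. Define a new frame $\hat\p$ by
\begin{equation}\label{eq:update}
\begin{gathered}
\hat a=a+E\ell\,\tilde a(w/r),\qquad\hat b=b+E\ell\,\tilde b(w/r),\\
\hat c=c+E\ell^2\,\tilde c(w/r)-E\ell\,\tilde b(w/r)\cdot a.
\end{gathered}
\end{equation}
A direct computation gives
\begin{equation}\label{eq:change}
\ell^{-2}(u_{\hat\p}-u_\p)\circ\Phi=ET+E^2|\tilde a|^2.
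\end{equation}
If $E$ is small, $\hat\p$ satisfies \eqref{eq:size} up to a factor $2$. By the Schwarz lemma it satisfies \eqref{eq:size} at the radius $\theta r$ for every $\theta\le1/16$.

\begin{prop}\label{prop:natural}
There are $\theta,\e\in\,]0,1[$, depending only on the data of Theorem \ref{thm:new}, with the following property. If $u$ is $E$-flat at scale $(r,r^\gamma)$ with $E\le\e$ and $r^{1/2}\le\e E$, then $u$ is $\theta^{3/8}E$-flat at scale $(\theta r,(\theta r)^\gamma)$. The new frame is given by \eqref{eq:update}, with $T$ of weight at most $2\gamma$.
\end{prop}

\begin{proof}
The number $\theta=\theta(n)\le1/16$ is chosen below. If no $\e$ works, take counterexamples with $\e_k\to0$. By Lemmas \ref{lem:rescale} and \ref{lem:savin}, we can apply Lemma \ref{lem:compact} with $V_k=V^1$. By \eqref{eq:CK} and Lemma \ref{lem:linear}, the limit $H$ is smooth in $Q^+_{1/2}$ with bounds depending only on $n$. By \eqref{eq:normalconv} and \eqref{eq:g}, $H(0)=0$ and $\nabla H(0)=0$.

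Let $T$ be the part of weight at most $2\gamma$ of the Taylor series of $H$. Its terms of degree two in $z$ do not involve $w$, so they vanish by \eqref{eq:g}. Thus $T$ is affine in $z$. Since $\cL_1T=0$, it is harmonic in $w$. Moreover $|H-T|\le C\theta^{2\gamma+1/2}$ on $Q_{2\theta}^+$. For large $k$ the new box lies in $\Phi(Q_{2\theta})$, and on it \eqref{eq:change} gives
$$
|u-u_{\hat\p}|\le Er^{2\gamma}\big(C\theta^{2\gamma+1/2}+o(1)\big).
$$
This is a contradiction if $C\theta^{1/8}\le1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:new}}
Let $\theta,\e$ be as in Proposition \ref{prop:natural}. Set $\e_*=2^{-2\gamma-1}\e$ and $r_*=\e^4$. By continuity, $u$ is $\e$-flat at scale $(r/2,(r/2)^\gamma)$, with the same frame, at all boundary points $P'$ near $P$. In what follows constants may depend on $r$, but not on $P'$.

\smallskip
{\bf Step 1: a limit frame.} Iterating Proposition \ref{prop:natural} at $P'$, we get frames $\p_k$ for which $u$ is $E_k$-flat at scale $(r_k,r_k^\gamma)$, where $r_k=\theta^kr/2$ and $E_k=\theta^{3k/8}\e$. At each step $\tilde a,\tilde b$ have degree at most $\gamma$ and $\tilde c$ has degree at most $2\gamma$. So the coefficients of $\p_{k+1}-\p_k$ are $O(E_k)$, and $\p_k$ converges to a frame $\p$. For $i\ge k$, \eqref{eq:update} and \eqref{eq:change} give, on the $k$-th box,
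$$
|a_{i+1}-a_i|\le CE_ir_k^\gamma,\qquad|u_{\p_{i+1}}-u_{\p_i}|\le CE_ir_k^{2\gamma}.
$$
We sum over $i$ and take $(w,z-a(w))$ as new coordinates, still denoted by $(w,z)$. The Jacobian is $1$. We obtain, for $s\le s_0$,
\begin{equation}\label{eq:first}
|u-u_\p|\le Cs^{2\gamma+3/8}\quad\text{on }\Omega\cap Q_s,\qquad u_\p=\re\Pi+V^1.
\end{equation}
Here $\Pi=-2w+O(|\zeta|^2)$ is a holomorphic polynomial, and $\partial\Omega$ is a smooth graph $x=O(y^2+|z|^2)$.

\smallskip
{\bf Step 2: expansion to all orders.} Set $\mathcal N(v)=\MA(v)-F\cdot(-v)^n$. Write $O_j$ for a smooth function whose Taylor series at $0$ has only terms of weight at least $j$. We claim that for each half-integer $j\ge2\gamma+\frac12$ there is a polynomial $\pi_j=u_\p+O_{2\gamma+1/2}$, bounded uniformly in $P'$, such that
\begin{equation}\label{eq:Hj}
\mathcal N(\pi_j)=O_{j-2},\qquad\pi_j|_{\partial\Omega}=O_j,\qquad\sup_{\Omega\cap Q_s}|u-\pi_j|\le Cs^{j-1/8}.
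\end{equation}
For $j=2\gamma+\frac12$ take $\pi_j=u_\p$. Indeed $\mathcal N(u_\p)=O_{n+1}$, and the other two properties follow from \eqref{eq:first}.

Assume \eqref{eq:Hj}. Let $\mathcal A$ be the set of homogeneous polynomials $q$ of weight $j$ such that $\cL_1q$ cancels the part of weight $j-2$ of $\mathcal N(\pi_j)$, and $q|_{x=0}$ cancels the part of weight $j$ of $\pi_j|_{\partial\Omega}$. By \eqref{eq:CK} this affine space contains a uniformly bounded element. Its direction $\mathcal K$ consists of the solutions of $\cL_1q=0$ of weight $j$ which vanish on $\{x=0\}$.

Let $\Phi_s(w,z)=(sw,s^\gamma z)$ and, for $q\in\mathcal A$,
$$
U=s^{-2\gamma}(u-\re\Pi)\circ\Phi_s,\qquad V=s^{-2\gamma}(\pi_j+q-\re\Pi)\circ\Phi_s.
$$
Then $\MA(U)=\Psi_s(\zeta,U)$, where $\Psi_s\to(2x)^n$ smoothly as $s\to0$ and $\partial_t\Psi_s=O(s)$. Put $M=1+\Vert q\Vert$ and assume $Ms^{1/2}\le1$. On bounded sets $V=V^1+O(s^{1/2})+s^{j-2\gamma}q$, and the rescaled boundary is $x=O(s)$, both in $C^2$. Expanding the determinant, the terms of order $s^{j-2\gamma}$ cancel by the choice of $\mathcal A$. Hence
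\begin{equation}\label{eq:errors}
|\MA(V)-\Psi_s(\cdot,V)|+\big\Vert(U-V)|_{\Phi_s^{-1}(\partial\Omega)}\big\Vert_{C^2}\le CM^2s^{j-2\gamma+1/2}.
\end{equation}

Define
$$
m(s):=s^{-j}\min_{q\in\mathcal A}\ \sup_{\Omega\cap Q_s}|u-\pi_j-q|,
$$
and let $q_s$ be a minimizer. By \eqref{eq:Hj} and the equivalence of norms,
\begin{equation}\label{eq:qs}
m(s)+\Vert q_s\Vert\le Cs^{-1/8},\qquad\Vert q_s-q_{s'}\Vert\le C\big(m(s)+m(s')\big)\ \text{ for }s\le s'\le2s.
\end{equation}
We shall prove that for $0<\nu<1/2$,
\begin{equation}\label{eq:impl}
(1+\Vert q_s\Vert)^2s^{1/2}=O(s^\nu)\quad\Longrightarrow\quad m(s)=O(s^\nu).
\end{equation}
This completes the induction. Indeed \eqref{eq:impl} applies first with $\nu=1/8$. Then $q_s$ is bounded by \eqref{eq:qs}, so it applies with $\nu=3/8$. Thus $q_s=q+O(s^{3/8})$ for some $q\in\mathcal A$, and $\pi_{j+1/2}=\pi_j+q$ has the required properties by \eqref{eq:errors}.

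We prove \eqref{eq:impl} by a blow-up argument in the spirit of \cite{Sim97}. Suppose that its conclusion fails. The supremum of $m(s)/(s^\nu+k^{-1}s^{-1/8})$ over $s$ and $P'$ is finite, and tends to infinity with $k$. Choose $P'_k$ and $s_k$ which realize half of it. Then $s_k\to0$, $s_k^\nu=o(m(s_k))$, and
\begin{equation}\label{eq:twosided}
m(ts_k)\le2\max(t^\nu,t^{-1/8})\,m(s_k)\qquad\text{for }ts_k\le s_0.
\end{equation}
Let $U_k,V_k$ correspond to $s_k$ and $q_{s_k}$, and let $E_k=s_k^{j-2\gamma}m(s_k)$. By \eqref{eq:qs}, $E_k\to0$ and $V_k\to V^1$. By \eqref{eq:qs} and \eqref{eq:twosided}, $|U_k-V_k|\le Ct^{j+\nu}E_k$ on $Q_t$ for $1\le t\le s_0/s_k$. The right hand side of \eqref{eq:errors} is $o(E_k)$. So Lemmas \ref{lem:savin} and \ref{lem:compact} apply on each $Q_t$, after a dilation. A subsequence of $(U_k-V_k)/E_k$ converges to a solution of $\cL_1H=0$ in $\{x>0\}$, with $H=0$ on $\{x=0\}$ and $|H|\le Ct^{j+\nu}$ on $Q_t^+$ for $t\ge1$.

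Lemma \ref{lem:linear}, rescaled to $Q_t^+$ with $t\to\infty$, shows that $H$ is a polynomial of weight at most $j$. For $t\le1$, \eqref{eq:twosided} shows that on $Q_t^+$ it is within $2t^{j-1/8}$ of an element of $\mathcal K$. So it has no term of weight $\le j-\frac12$, that is $H\in\mathcal K$. Then $q_{s_k}+m(s_k)H\in\mathcal A$ contradicts the minimality of $q_{s_k}$ for large $k$.

\smallskip
{\bf Step 3: bounds for the derivatives.} Fix $k\ge1$ and let $J=4n(k+1)$. Let $\zeta_0\in\Omega$ be close to $P$, let $d$ be its distance to $\partial\Omega$, and use the coordinates of Step 1 at the nearest boundary point $P'$. A ball $B(\zeta_0,cd)$ lies in $\Omega\cap Q_s$ with $s=Cd^{1/\gamma}$. So for $j$ large, $\pi=\pi_j$ satisfies $|u-\pi|+|\mathcal N(\pi)|\le Cd^J$ on this ball. In particular $-\pi(\zeta_0)$ is comparable to $d$. The matrix $A=\ddb\pi(\zeta_0)$ is bounded, its $z$-block is close to $I$, and $\det A$ is comparable to $d^n$. Hence $A\ge cd^nI$.

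Choose a complex linear map $S$ which pulls back the Hermitian form $A$ to $d^{4n}|\xi|^2$. Then $\Vert S\Vert\le Cd^{3n/2}$ and $\Vert S^{-1}\Vert\le Cd^{-2n}$. Let $\pi^\flat$ be the pluriharmonic part of the second order Taylor polynomial of $\pi$ at $\zeta_0$. For $|\xi|<1$ set
$$
\tilde u(\xi)=d^{-4n}(u-\pi^\flat)(\zeta_0+S\xi),\qquad\tilde\pi(\xi)=d^{-4n}(\pi-\pi^\flat)(\zeta_0+S\xi).
$$
As $d\to0$ we have $\tilde\pi\to|\xi|^2$ smoothly, because $d^{-4n}\Vert S\Vert^3\to0$. Also $|\tilde u-\tilde\pi|\le Cd^{4nk}$, and
$$
\MA(\tilde u)=\frac{F(\zeta_0+S\xi)}{\det A}\big(-\pi^\flat(\zeta_0+S\xi)-d^{4n}\tilde u\big)^n.
$$
The right hand side tends smoothly to $1$ as a function of $(\xi,\tilde u)$, since $\Vert S\Vert=o(d)$. By Lemma \ref{lem:savin}, $\tilde u-\tilde\pi$ is bounded in $C^{2k}$ on $\{|\xi|<1/2\}$ for small $d$. Interpolation gives $|D^k(\tilde u-\tilde\pi)(0)|\le Cd^{2nk}$, hence $|D^k(u-\pi)(\zeta_0)|\le C$. Thus every derivative of $u$ is bounded in a fixed neighbourhood of $P$ in $\Omega$. \qed

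\section{The size of the singular set}

\subsection{A one-sided a priori estimate}
The proof of the next result uses automorphisms of the osculating quadric, as E. Bedford and B.A. Taylor \cite{BT76} do in the ball. Its second part is a degenerate version of the one-sided third derivative estimate of \cite{CKNS85}.

\begin{prop}\label{prop:onesided}
\begin{enumerate}
\item In normal coordinates, $D_z^2(u-|z|^2)\le C|\zeta|$ near $0$, uniformly in $P$.
\item The restriction of $|\nabla u|$ to $\partial\Omega$ is semiconvex in local charts.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e\in\C^{n-1}$ and $s\in\R$ satisfy $|e|,|s|\le1$. The affine maps
$$
\tau_t(w,z)=\big(w+t\,\bar e\cdot z+t^2|e|^2/2+its,\ z+te\big)
$$
form a group, have Jacobian $1$ and preserve $-2x+|z|^2$. Let $Y$ be their generator. Fix a small ball $B$ centred at $0$, and set $v=\frac12(u\circ\tau_t+u\circ\tau_{-t})$ on $G=B\cap\Omega\cap\tau_t\Omega\cap\tau_{-t}\Omega$. Both $u$ and $\MA(u)^{1/n}=-uF^{1/n}$ are $C^{1,1}$. Hence $v-u\le Ct^2$ and, by Minkowski's inequality, $\MA(v)^{1/n}\ge\MA(u)^{1/n}-Ct^2$.

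Let $\rho_\pm=\rho_P\circ\tau_{\pm t}$. By \eqref{eq:normal} there is a linear function $L$ such that
$$
\rho_\pm-\rho_P=O\big(|t|(|\zeta|^2+t^2)\big),\qquad\tfrac12(\rho_++\rho_-)-\rho_P=t^2\big(L+O(|\zeta|^2+t^2)\big).
$$
On $B\cap\partial G$ one of $\rho_P,\rho_+,\rho_-$ vanishes, so all three are $O(|t|(|\zeta|^2+t^2))$. Since $u=h_P\rho_P$ with $h_P$ Lipschitz and $h_P(0)=1$, we get $v-u=t^2(L+O(|\zeta|^2+t^2))$ there. For $A_2\gg A_1\gg1$ the comparison principle yields
$$
v+t^2\big(A_2\rho-L-A_1(|\zeta|^2+t^2)\big)\le u\quad\text{in }G.
$$
Letting $t\to0$ we obtain $Y^2u\le C|\zeta|$. For $s=0$ we have $Y^2u=D_z^2u(e,e)-2|e|^2+O(|\zeta|)$, which proves (1).

Now let $\zeta\in\Omega$ be at small distance $d$ from $\partial\Omega$, and let $P$ be the nearest boundary point. At $\zeta$ both $Y\rho_P$ and $Y^2\rho_P$ are $O(d)$. So $Y^2(h_P\rho_P)\le Cd$ gives $Y^2h_P\ge-C$. Recall that $Y(\zeta)=(is,e)+O(d)$, that $h$ is Lipschitz and that $|D^2h|\le C/d$. It follows that $D^2h(\zeta)\ge-C$ on $T_P\partial\Omega$. Thus $h$ is uniformly semiconvex on the hypersurfaces parallel to $\partial\Omega$, and (2) follows in the limit.
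\end{proof}

\subsection{Flatness in wide boxes}

\begin{prop}\label{prop:wide}
There are $\theta,\e_1\in\,]0,1[$ and $C_0>0$, independent of $P$, with the following property. Let $u$ be $E$-flat at scale $(r,\ell)$, with $E\le\e_1$, $\delta=r^{2\gamma}/\ell^2\le\e_1$ and $r^{1/2}\le\e_1E$. Assume one of the two conditions
\begin{enumerate}
\item[(a)] $r\ell^{-2}\sigma_P(C_0\ell)\le\e_1E$;
\item[(b)] $|D_z^2(u-|z|^2)|\le\e_1E$ on the set in \eqref{eq:flat}.
\end{enumerate}
Then $u$ is $E$-flat at scale $(\theta r,\theta^{2\gamma}\ell)$.
\end{prop}

\begin{proof}
We keep the notation of Lemma \ref{lem:rescale} and its proof. On $\{x=\f\}$ we have
$$
\ell^2\partial_x(U-V^\delta)=(h_P\circ\Phi-1)\,\partial_x\tilde\rho+\partial_xR.
$$
We evaluate this at the points $(\f(0,z),z)$, $|z|<1$. By \eqref{eq:phi}, $\f(0,z)=O(\ell^2/r)$. So at these points
$$
\Phi=(0,\ell z)+O(\ell^2r^{-1/4}),\qquad h_P\circ\Phi-1=O(\ell),\qquad\partial_x\tilde\rho=-2r+O(\ell r^{3/4}).
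$$
By \eqref{eq:sigma}, $h_P\circ\Phi$ is affine in $z$ up to $O(\sigma_P(C_0\ell)+\ell^2r^{-1/4})$, for a uniform $C_0$. By \eqref{eq:R}, $\partial_xR$ is affine in $z$ up to $O(\ell^2r^{1/2})$. Therefore
\begin{equation}\label{eq:slice}
\partial_x(U-V^\delta)(\f(0,z),z)=\text{affine function of }z+O\big(r\ell^{-2}\sigma_P(C_0\ell)+r^{1/2}\big).
\end{equation}

The number $\theta=\theta(n)\le1/16$ is chosen below. If no $\e_1$ works, take counterexamples with $\e_1\to0$. By Lemma \ref{lem:rescale} and Proposition \ref{prop:onesided}(1), the case $\delta=0$ of Lemma \ref{lem:compact} applies with $V_k=V^{\delta_k}$. The limit $H$ is harmonic in $w$ and concave in $z$. Its boundary values satisfy \eqref{eq:g}, and $\partial_xH(0)=0$ by \eqref{eq:normalconv}.

We claim that $H$ is affine in $z$. This is clear in case (b). In case (a), let $|z\pm e|<1$ and consider
$$
w\longmapsto H(w,z+e)+H(w,z-e)-2H(w,z).
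$$
This function is harmonic and nonpositive in the half disc, and it vanishes on $\{x=0\}$. By \eqref{eq:normalconv} and \eqref{eq:slice} its normal derivative at $0$ is zero. By the Hopf lemma it vanishes identically, which proves the claim.

By \eqref{eq:CK} and reflection, $H$ is now smooth for $|w|\le1/2$, with bounds depending only on $n$. Let $T$ be its Taylor polynomial of degree $N=4\gamma$ in $w$, and define $\hat\p$ by \eqref{eq:update}. By \eqref{eq:change}, on the new box we have
$$
|u-u_{\hat\p}|\le E\ell^2\big(C\theta^{4\gamma+1}+o(1)\big)\le E(\theta^{2\gamma}\ell)^2,
$$
provided $C\theta\le1/2$. The condition $(\theta r)^\gamma\le\theta^{2\gamma}\ell\le(\theta r)^{3/4}$ holds once $\delta\le\theta^{2\gamma}$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Note that $1/\gamma=\frac2{n+2}$ and $2-1/\gamma=1+\frac n{n+2}$.

\smallskip
{\bf Step 1: two criteria.} We show that there is $\kappa>0$, independent of $P$, such that each of the following conditions implies that $P$ is regular:
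\begin{gather}
\limsup_{\ell\to0}\ \ell^{1/\gamma-2}\sigma_P(\ell)<\kappa,\label{eq:A}\\
D_z^2(u-|z|^2)\to0\quad\text{as }\zeta\to0,\text{ in normal coordinates at }P.\label{eq:B}
\end{gather}
Set $E=\e_1\e_*$ and $\kappa=\e_1EC_0^{1/\gamma-2}$. By \eqref{eq:normal}, $u=-2x+|z|^2+O(r^{7/4})$ for $|w|<r$, $|z|<r^{3/4}$. So for all small $r$, $u$ is $E$-flat at scale $(r,r^{3/4})$ with the zero frame.

Start from a very small $r$ and apply Proposition \ref{prop:wide} as long as $\delta\le\e_1$. At every step \eqref{eq:A} gives (a), because $r\le\ell^{1/\gamma}$, while \eqref{eq:B} gives (b). Each step multiplies $\delta$ by $\theta^{-2\gamma}$. So we reach a scale $(r,\ell)$ with $r\le r_*$ and $\e_1<\delta\le1$. There $E\ell^2=Er^{2\gamma}/\delta\le\e_*r^{2\gamma}$. Hence $u$ is $\e_*$-flat at scale $(r,r^\gamma)$, and Theorem \ref{thm:new} applies.

\smallskip
{\bf Step 2: the equivalences.} Clearly (1) implies (2) and (3), and (3) implies \eqref{eq:A}. Under (2), $u$ has a second order Taylor expansion at $P$ whose Hessian is the limit of $D^2u$. Since $u=0$ on $\partial\Omega$, \eqref{eq:normal} gives \eqref{eq:B}.

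\smallskip
{\bf Step 3: the measure of $\Sigma$.} We work in a chart of $\partial\Omega$ with variable $\xi\in\R^{2n-1}$. By Proposition \ref{prop:onesided}(2), $g=|\nabla u|+C|\xi|^2$ is convex, so $\mu=\Delta g$ is a positive Radon measure. Set $\alpha=2n-1-1/\gamma$. Suppose that $\mu(B(P,t))\le\eta t^\alpha$ for all small $t$, and let $L$ be a supporting affine function of $g$ at $P$. The mean value of $g-L$ on the sphere of centre $P$ and radius $2\ell$ is
$$
c\int_0^{2\ell}\mu(B(P,t))\,t^{2-2n}\,dt\le C\eta\,\ell^{2-1/\gamma}.
$$
As $g-L$ is nonnegative and subharmonic, it is at most $C\eta\,\ell^{2-1/\gamma}$ on $B(P,\ell)$. For a fixed small $\eta$ this gives \eqref{eq:A}. Hence $\limsup_{t\to0}t^{-\alpha}\mu(B(P,t))\ge\eta$ at every $P\in\Sigma$. By the Vitali covering lemma \cite[Theorem 6.9]{Mat95}, $\mathcal H^\alpha(\Sigma\cap K)\le C\eta^{-1}\mu(K)<\infty$ for each compact subset $K$ of the chart. \qed

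\begin{rem}
By Proposition \ref{prop:onesided}(2), $\sigma_P(\ell)=O(\ell^2)$ wherever $|\nabla u|$ is touched from above on $\partial\Omega$ by a $C^2$ function. In particular all local maximum points of $|\nabla u|$ on $\partial\Omega$ are regular.
\end{rem}

\subsection{An application}
We prove the second case of Theorem \ref{thm2}. For a ball and a constant density, $u$ is radial by uniqueness. Then $\sigma_P=0$ for all $P$, so $\Sigma=\emptyset$.

Now assume $\Sigma(\Omega,f)=\emptyset$ and let $(\Omega_k,f_k)\to(\Omega,f)$. This means that there are diffeomorphisms $\chi_k:\bar\Omega_k\to\bar\Omega$ with $\chi_k^{-1}\to\mathrm{id}$ and $f_k\circ\chi_k^{-1}\to f$ in $C^\infty(\bar\Omega)$. Let $(\lambda^{(k)},u^{(k)})$ be the corresponding solutions and $\rho_k=\rho\circ\chi_k$.

For $\e>0$ and large $k$, the function $(u+\e\rho)\circ\chi_k$ is plurisubharmonic. Using it in Theorem \ref{thm:known}(2), we get $\limsup\lambda^{(k)}\le\lambda_1$. Then $u^{(k)}\ge C\rho_k$ by comparison, and the $u^{(k)}$ are uniformly Lipschitz by Theorem \ref{thm:known}(3). Every limit point is a weak solution of \eqref{eq:EVP} with $\lambda\le\lambda_1$. By Theorem \ref{thm:known}(2) it is $(\lambda_1,u)$. Hence $\MA(u^{(k)})-\MA(u\circ\chi_k)\to0$ uniformly. The maximum principle now gives, for each $\e>0$ and large $k$,
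$$
|u^{(k)}-u\circ\chi_k|\le\e|\rho_k|.
$$
So if $\partial\Omega_k\ni P_k\to P$, the normalized functions \eqref{eq:normal} at $P_k$ converge uniformly to the one at $P$.

The constants $\e_*,r_*$ can be taken independent of $k$. Since $u$ satisfies \eqref{eq:B}, Step 1 above works with $2^{-2\gamma-1}\e_*$ in place of $\e_*$, and gives this flatness at a scale $(r,r^\gamma)$ with $r\le r_*$. For large $k$, $u^{(k)}$ is then $\e_*$-flat at $P_k$ at scale $(r/2,(r/2)^\gamma)$. So $P_k$ is regular. By compactness, $\Sigma(\Omega_k,f_k)=\emptyset$ for large $k$. \qed

\section{Strongly convex domains in $\C^2$}

We prove the first case of Theorem \ref{thm2} by checking \eqref{eq:B} at every point. The tool is a version of the concavity maximum principle \cite{Kor83,ALL97} in which the two points are moved by opposite elements of $SL(2,\C)$. We may assume $f\equiv1$, and we write $\lambda=\lambda_1$.

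\subsection{An inverse convexity property}
A property of this kind is used in \cite{ChLM26} to prove that the eigenfunction is log-concave; see also \cite{ZZ25}. We do not use these results.

\begin{lem}\label{lem:inverse}
Let $p\in\C^2$ and let $A,A_+,A_-$ be positive Hermitian $2\times2$ matrices with $A^{-1}\ge\frac12(A_+^{-1}+A_-^{-1})$. If $\det(A_\pm-pp^*)=\lambda^2$, then $\det(A-pp^*)\le\lambda^2$.
\end{lem}

\begin{proof}
Let $K=\lambda^{-2}(|p|^2I-pp^*)\ge0$. For every positive matrix $M$,
$$
\lambda^2\det(M^{-1}+K)=\frac{\lambda^2}{\det M}+p^*M^{-1}p=1+\frac{\lambda^2-\det(M-pp^*)}{\det M}.
$$
The left hand side equals $1$ for $M=A_\pm$. By Minkowski's inequality it is at least $1$ for $M=A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}, first case}
Choose $\rho$ with $D^2\rho\ge2I$, and translate $P$ to $0$. Fix $e_0\in T_0\partial\Omega$ and set $m=\frac12h(0)D^2\rho_0(e_0,e_0)\ge0$. There is a traceless complex matrix $X$ such that
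\begin{equation}\label{eq:X}
d\rho_0(Xe)=D^2\rho_0(e_0,e)\qquad\text{for all }e\in\C^2,
\end{equation}
since in a suitable basis this prescribes only one row of $X$. For small $t>0$, let $K_t$ be the compact set of pairs $(\zeta_+,\zeta_-)\in\bar\Omega^2$ such that
$$
\zeta:=\tfrac12\big(\exp(tX)\zeta_++\exp(-tX)\zeta_-\big)\in\bar\Omega.
$$
On $K_t$ set $\Theta:=u(\zeta)+\sqrt{u(\zeta_+)u(\zeta_-)}$ and $\eta:=\frac12(\zeta_+-\zeta_-)$. Then
\begin{equation}\label{eq:points}
\zeta_\pm=\zeta\pm\eta-tX\eta-\tfrac12t^2X^2\zeta+O(t^3).
\end{equation}

{\bf Step 1: the boundary.} If $\zeta_+$ or $\zeta_-$ lies on $\partial\Omega$, then $\Theta\le0$. Suppose $\zeta\in\partial\Omega$. By convexity and \eqref{eq:points},
$$
0\ge\tfrac12\big(\rho(\zeta_+)+\rho(\zeta_-)\big)\ge|\eta|^2-Ct|\eta|-Ct^2,
$$
so $\eta=te$ with $|e|\le C$. Then
$$
-\tfrac12\big(\rho(\zeta_+)+\rho(\zeta_-)\big)=t^2\big(d\rho_0(Xe)-\tfrac12D^2\rho_0(e,e)+O(|\zeta|+t)\big).
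$$
By \eqref{eq:X}, the main term is largest at $e=e_0$. Since $u=h\rho$ with $h$ Lipschitz, the arithmetic-geometric inequality gives
\begin{equation}\label{eq:bd}
\Theta\le t^2(m+C|\zeta|+Ct)\qquad\text{if }\zeta\in\partial\Omega.
\end{equation}

{\bf Step 2: an interior ball.} Let $v=-\log(-u)$. The function $v-|\zeta|^2$ attains its minimum in $\Omega$. If $B\Subset\Omega$ is a small ball around a minimum point, then
$$
v(\zeta')\ge v(\zeta)+dv_\zeta(\zeta'-\zeta)+\tfrac12|\zeta'-\zeta|^2\qquad\text{for }\zeta\in B,\ \zeta'\in\Omega.
$$
With \eqref{eq:points} this gives $\frac12(v(\zeta_+)+v(\zeta_-))\ge v(\zeta)+\frac12|\eta|^2-Ct|\eta|-Ct^2$. Hence $\Theta\le Ct^2$ if $\zeta\in B$.

\smallskip
{\bf Step 3: a barrier.} Choose a smooth density $0<f'\le1$ with $f'=1$ outside $B$ and $f'\not\equiv1$. Let $(\lambda',u')$ solve \eqref{eq:EVP} for $f'$. Then $\lambda'>\lambda$ by Theorem \ref{thm:known}(2), and $|\rho|\le C|u'|$. Given $\e>0$, set
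$$
\psi=-m-\e-A_1|\zeta|^2+A_2\rho+A_3u'<0.
$$
Choose $A_1,A_2,A_3$ large, in this order. Then $\psi$ is plurisubharmonic, and outside $B$
$$
\MA(\psi)^{1/2}\ge A_2-A_1+A_3\lambda'|u'|>\lambda|\psi|.
$$
By Steps 1 and 2 we may also assume that, for small $t$, $\Theta\le t^2|\psi(\zeta)|$ whenever $\zeta\in B$ or one of $\zeta,\zeta_+,\zeta_-$ lies on $\partial\Omega$.

\smallskip
{\bf Step 4: we show that $\Theta\le t^2|\psi(\zeta)|$ on $K_t$.} Otherwise the maximum $\tau$ of $\Theta/|\psi(\zeta)|$ exceeds $t^2$. It is attained at a pair with $\zeta_\pm\in\Omega$ and $\zeta\in\Omega\setminus B$. Set $\hat v=-\log(-u-\tau\psi)$ and $v_\pm=v\circ\exp(\mp tX)$. The function
$$
(\xi_+,\xi_-)\longmapsto\tfrac12\big(v_+(\xi_+)+v_-(\xi_-)\big)-\hat v\big(\tfrac12(\xi_++\xi_-)\big)
$$
has a local minimum at $\xi_\pm=\exp(\pm tX)\zeta_\pm$. There the three functions $\hat v,v_+,v_-$ have the same complex gradient $p$. Their complex Hessians $A,A_+,A_-$ are positive, and as Hermitian forms they satisfy $A(\frac{\xi+\xi'}2)\le\frac12(A_+(\xi)+A_-(\xi'))$. This means that $A^{-1}\ge\frac12(A_+^{-1}+A_-^{-1})$.

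Since $\det\exp(tX)=1$, the equation for $u$ gives $\det(A_\pm-pp^*)=\lambda^2$. By Step 3 and Minkowski's inequality,
$$
\det(A-pp^*)=\frac{\MA(u+\tau\psi)}{(u+\tau\psi)^2}>\lambda^2.
$$
This contradicts Lemma \ref{lem:inverse}.

\smallskip
{\bf Step 5: conclusion.} Fix $\zeta\in\Omega$ and a vector $e$ with $du_\zeta(e)=0$. Take $\eta=te$ in Step 4 and let $t\to0$. By \eqref{eq:points},
$$
du_\zeta\big(Xe+\tfrac12X^2\zeta\big)-\tfrac12D^2u_\zeta(e,e)\le|\psi(\zeta)|.
$$
As $\zeta\to0$ we can choose $e\to e_0$. The first term tends to $2m$ by \eqref{eq:X}, and $|\psi(\zeta)|\to m+\e$. Since $D^2u$ is bounded and $\e$ is arbitrary,
$$
\liminf_{\zeta\to0}D^2\big(u-h(0)\rho\big)(e_0,e_0)\ge0\qquad\text{for all }e_0\in T_0\partial\Omega.
$$
The function $u-h(0)\rho$ is $C^{1,1}$ with zero differential at $P$, so this inequality does not depend on the coordinates. In normal coordinates it gives $\liminf D_z^2(u-|z|^2)\ge0$. Together with Proposition \ref{prop:onesided}(1) this is \eqref{eq:B}. Hence $P$ is regular. \qed

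\end{document}
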